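\documentclass[oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\Real}{\mathbf{Real}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Empty}{\mathbf{0}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\ord}{\operatorname{ord}}
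\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\title{Failure of Craig interpolation for the logical framework LF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craig's interpolation theorem says that a logical consequence can be routed through the vocabulary shared by its premise and its conclusion. It holds for first-order logic and for the simply typed $\lambda$-calculus. The logical framework LF, the basic dependent type theory, combines these two systems, and one may expect the theorem to hold there too.

We show that it does not. The counterexample has no interpolant even if dependent sums, finite coproducts and identity types at base types are added. More generally, for every $k$ we give an LF problem that has an interpolant using one identity type at a type of order $k+1$, but none using identity types only at types of order at most $k$. The proof transfers types between two realizability models, built from plain and from labelled $\lambda$-terms. As applications, we show that predicate logic over $\lambda$-terms without equality lacks interpolation, and that the existence of interpolants in LF is undecidable.
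\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Interpolation is a modularity principle. If a conclusion is obtained by combining two theories, then the contribution of the first theory can be summarized by one statement in their common language. In type theory, the theories are signatures and the statements are types. Suppose that a type $B$ over a signature $\Theta_2$ is inhabited over $\Theta_1 \cup \Theta_2$. An \emph{interpolant} is a type $I$ over $\Theta_1 \cap \Theta_2$ such that $I$ is inhabited over $\Theta_1$ and $I \to B$ is inhabited over $\Theta_2$.

Interpolants always exist in intuitionistic first-order logic \cite{Schutte} and in the simply typed $\lambda$-calculus with products and sums \cite{Cubric,LBS}. The logical framework LF \cite{HHP} has the quantifiers of the former and the terms of the latter. It also has normal forms with a subformula property, which is what the usual proofs of interpolation rely on. However, those proofs do not account for the conversion rule of dependent types, and we know of no published answer to the question of whether LF has interpolation.

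In this paper we answer the question negatively. It is not surprising that an interpolant may need $\Sigma$-types, since it has to hide the private symbols of $\Theta_1$. The obstruction that we find is of another kind. Two terms over $\Theta_1$ can satisfy an equation, by $\beta$-conversion alone, for a reason that cannot be expressed in the common language. The signature $\Theta_2$ can exploit this equation through the conversion rule, although no type of either signature mentions equality.

Our main theorem (Theorem~\ref{thm:main}) measures how much equality is needed to state what is missing. For every $k \ge 0$, we construct two finite LF signatures and a type $B$ such that:
\begin{itemize}
\item the type $B$ is inhabited in LF over the union of the signatures;
\item there is an interpolant in Martin-L\"of type theory that contains a single identity type, taken at a type of order $k+1$;
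\item there is no interpolant built from $\Unit$, $\Sigma$, $\Pi$, $\Empty$, $+$ and identity types at types of order at most $k$.
\end{itemize}
Thus interpolation fails for LF and for its extensions by any of $\Unit$, $\Sigma$, $\Empty$ and $+$, and no fixed amount of higher-order intensional equality repairs it. We do not treat universes or recursive types.

\subsection*{Example: two nested binders}

We describe the case $k = 0$. The common signature has a base type $o$ and a family
\[ P : ((o \to o) \to o) \to (o \to o) \to \type. \]
The first signature adds a private base type $\iota$, a binder $f : (\iota \to o) \to o$, an operation $r : \iota \to \iota \to o$, and a proof $p$ of $P\,u\,v$, where
\[ u \triangleq \lambda \psi.\, f(\lambda x.\, f(\lambda x'.\, \psi\,(r\,x\,x'))), \qquad v \triangleq \lambda c.\, f(\lambda \_.\, c). \]
When $\psi$ is a constant function, the occurrence of $r$ disappears from $u\,\psi$, and the two binders come apart. Hence $(u,v)$ is a solution of the equation
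\begin{equation}\label{eq:intro}
 \lambda c.\, y\,(\lambda \_.\, c) \;=\; \lambda c.\, z\,(z\,c).
\end{equation}
The second signature adds private symbols $R : (o \to o) \to \type$ and $B : \type$, and a constant
\[ h : \Pi y\,z.\ P\,y\,z \to \big(R\,(\lambda c.\, y\,(\lambda \_.\, c)) \to R\,(\lambda c.\, z\,(z\,c))\big) \to B. \]
Then $h\,u\,v\,p\,(\lambda \rho.\,\rho)$ is a term of type $B$.

Without equality, an interpolant would have to supply $y$ and $z$ in a form that makes \eqref{eq:intro} hold by conversion. The natural attempt is to supply one abstract binder, and to build $y$ from two nested copies of it and $z$ from one copy. But $r\,x\,x'$ needs both bound variables at once, and a variable of type $\iota$ cannot be passed through a type of the common language.

To turn this into a proof, we label the occurrences of $f$, so that the two arguments of $r$ come from binders with different labels. Every closed term of a common type can be labelled in this way, and a type without equality cannot tell labelled terms from plain ones. Yet no labelling of $(u,v)$ solves \eqref{eq:intro}: the left-hand side has two different labels, while the right-hand side has the same label twice.

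\subsection*{Related work}

\subsubsection*{Interpolation for first-order logics}
The theorem goes back to Craig \cite{Craig}; see \cite{tCC} for a survey. Pitts \cite{Pitts} gave a categorical treatment of the intuitionistic case. Makkai \cite{Makkai} proved interpolation theorems for first-order logic with dependent sorts. None of these logics has variable binding in its terms.

\subsubsection*{Interpolation for typed \texorpdfstring{$\lambda$}{lambda}-calculi}
The closest earlier results are those of \v{C}ubri\'c \cite{Cubric}, who showed that every simply typed term with products and sums factors through an interpolant, and of Lennon-Bertrand and Saurin \cite{LBS}, who gave a new and formalized proof based on bidirectional typing. Proof-relevant statements of this kind are also known for sequent calculi \cite{Saurin} and for circular proofs \cite{OVS}. Our theorem shows that the result of \cite{Cubric,LBS} does not extend to the dependent version of the same connectives, even if the factorization of the term is not required.

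\subsubsection*{Counterexamples to interpolation}
Mints, Olkhovikov and Urquhart \cite{MOU} refuted interpolation for the logic of constant domains, and Olkhovikov and Badia \cite{OB} for bi-intuitionistic predicate logic. They exhibit a model of the premise and a countermodel of the conclusion, together with a relation that preserves the formulas of the common language. We follow the same plan, with different models and a different relation.

\subsubsection*{Realizability and invariance}
Our models are a form of Kreisel's modified realizability \cite{Kreisel}, on top of the erasure of type dependencies used in \cite{HHP,Paulin}. The transfer result of Section~\ref{ssec:transfer} is the type-theoretic form of a classical fact: formulas without equality are invariant under surjective strict homomorphisms \cite{CDJ,Makkai}. Following occurrences of symbols by means of labels is a standard device in the $\lambda$-calculus \cite{Levy}.

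\section{Background}\label{sec:background}

We work in classical set theory.

\subsection{Simply typed terms}\label{ssec:stlc}

A \emph{simple signature} $\CS$ consists of base types and typed constants. Simple types are built from the base types with $\Unit$, $\times$ and $\to$, and terms are considered up to $\beta\eta$-equality. We write $\star$ for the element of $\Unit$.

Every term has a unique \emph{long normal form}. At a function, product or unit type, a long normal form is an abstraction, a pair or $\star$, with long normal components. At a base type, it is a \emph{head}, which is a variable or a constant, followed by projections and by applications to long normal forms.

We write $\CC(\CS)$ for the cartesian closed category whose objects are the simple types and whose morphisms are the terms in one variable. It is free \cite{LS}: an interpretation of the base types and of the constants in a cartesian closed category extends uniquely to a functor that strictly preserves the chosen structure. We call such functors \emph{strict}. A \emph{point} of an object $X$ is a morphism $\Unit \to X$. The points of a type in $\CC(\CS)$ are its closed terms.

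All our simple signatures contain a base type $o$. A simple type is \emph{pure} if $o$ is the only base type that may occur in it.

\subsection{Dependent type theory}

We consider intensional Martin-L\"of type theory with the type formers $\Unit$, $\Sigma$, $\Pi$, $\Empty$, $+$ and $\Id$, and without universes. The first five formers have their $\beta$-rules and may also have their $\eta$-rules for terms; this choice does not affect our results. Identity types have the eliminator $\mathsf{J}$ and its computation rule.

A \emph{signature} is a finite list of declarations of type families and of term constants, each well formed over the previous ones. A family applied to its arguments is an \emph{atomic} type. By \emph{LF} we mean the fragment whose only type former is $\Pi$.

We use categories with families (CwFs) as models \cite{Dybjer,Hofmann}. If a CwF supports the type formers above, then any interpretation of the declarations of a signature extends to all contexts, types and terms over that signature.

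\begin{defi}
The \textbf{order} of a type is defined as follows. Atomic types, $\Unit$, $\Empty$ and identity types have order $0$, and
\begin{align*}
 \ord(\Sigma x{:}A.\,B) = \ord(A + B) &= \max(\ord A, \ord B), \\
 \ord(\Pi x{:}A.\,B) &= \max(\ord A + 1, \ord B).
\end{align*}
The same clauses define the order of a simple type. A type is \textbf{$k$-bounded} if $\ord A \le k$ for every identity type $\Id_A(x,y)$ that occurs in it.
\end{defi}

In particular, a type without identity types is $k$-bounded for every $k$.

\subsection{Interpolation problems}

\begin{defi}
An \textbf{interpolation problem} consists of signatures $\Theta_1$ and $\Theta_2$ that extend a signature $\Theta_0$ by disjoint sets of symbols, and of a closed type $B$ over $\Theta_2$ that is inhabited over $\Theta_1 \cup \Theta_2$. It is an \textbf{LF problem} if the signatures, the type $B$ and some inhabitant of $B$ belong to LF.

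An \textbf{interpolant} is a closed type $I$ over $\Theta_0$ such that $I$ is inhabited over $\Theta_1$ and $I \to B$ is inhabited over $\Theta_2$.
\end{defi}

The two inhabitants may use the whole type theory, including identity types at all types. Since $\Unit$ and $\Sigma$ are available, it would make no difference to let $I$ be a context. These conventions only make our negative results stronger.

\section{Realizability models}\label{sec:real}

In this section we associate a model of type theory to any cartesian closed category $\CC$ with chosen structure. We then compare the models associated to two such categories.

\subsection{Finite families}

We first add finite coproducts to $\CC$.

\begin{constr}
The objects of $\Fam(\CC)$ are the finite lists $(X_i)_{i \in I}$ of objects of $\CC$. A morphism $(X_i)_{i \in I} \to (Y_j)_{j \in J}$ consists of a function $\varphi : I \to J$ and of morphisms $X_i \to Y_{\varphi(i)}$. Coproducts are given by concatenation. Products and exponentials are given by
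\[ (X_i)_i \times (Y_j)_j = (X_i \times Y_j)_{(i,j)}, \qquad (Z_l)_{l \in L}^{(Y_j)_{j \in J}} = \Big( \prod_{j \in J} Z_{\varphi(j)}^{Y_j} \Big)_{\varphi : J \to L}, \]
where the index sets are ordered lexicographically. The universal property of the exponential is the bijection
\[ \prod_i \prod_j \coprod_l \CC(X_i \times Y_j, Z_l) \;\cong\; \prod_i \coprod_{\varphi} \prod_j \CC(X_i, Z_{\varphi(j)}^{Y_j}). \]
\end{constr}

We identify the objects of $\CC$ with the lists of length one. A point of $(X_i)_i$ is an index $i$ together with a point of $X_i$. Hence $\Empty$ has no points, and the points of $X + Y$ are the disjoint union of those of $X$ and of $Y$. A strict functor $\CC' \to \CC$ acts componentwise on lists, and this action strictly preserves products, exponentials and coproducts.

\subsection{The model}

\begin{constr}\label{constr:real}
We define a CwF $\Real(\CC)$.
\begin{itemize}
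\item A context $\Gamma$ is an object $|\Gamma|$ of $\Fam(\CC)$ with a set of points, called \emph{valid}. A substitution is a morphism that preserves valid points.
\item A type $A$ over $\Gamma$ is an object $|A|$ of $\Fam(\CC)$ with a relation $a \Vdash_\gamma A$ between points $a$ of $|A|$ and points $\gamma$ of $|\Gamma|$. We say that $a$ \emph{realizes} $A$ at $\gamma$.
\item A term of type $A$ is a morphism $t : |\Gamma| \to |A|$ such that $t\gamma \Vdash_\gamma A$ for all valid $\gamma$.
\item A substitution $s$ acts on terms by composition, and on types by $|A[s]| = |A|$, with $a \Vdash_\delta A[s]$ if and only if $a \Vdash_{s\delta} A$.
\item We set $|\Gamma.A| = |\Gamma| \times |A|$. A point $(\gamma,a)$ is valid if $\gamma$ is valid and $a \Vdash_\gamma A$. The empty context is $\Unit$, with its point valid.
\end{itemize}
The type formers are defined by the following table, in which $w \cdot a$ denotes the evaluation of a point of an exponential at a point.
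\[
\begin{array}{lll}
 \text{type} & \text{object} & \text{realizers at } \gamma \\ \hline
 \Unit & \Unit & \star \\
 \Empty & \Empty & \text{none} \\
 \Sigma(A,B) & |A| \times |B| & (a,b) \text{ with } a \Vdash_\gamma A \text{ and } b \Vdash_{(\gamma,a)} B \\
 \Pi(A,B) & |B|^{|A|} & w \text{ with } w \cdot a \Vdash_{(\gamma,a)} B \text{ for all } a \Vdash_\gamma A \\
 A + B & |A| + |B| & \inl\,a \text{ with } a \Vdash_\gamma A, \text{ and } \inr\,b \text{ with } b \Vdash_\gamma B \\
 \Id_A(x,y) & \Unit & \star, \text{ provided that } x\gamma = y\gamma
\end{array}
\]
\end{constr}

\begin{prop}
The CwF $\Real(\CC)$ supports $\Unit$, $\Sigma$, $\Pi$, $\Empty$ and $+$, with their $\beta$- and $\eta$-rules, and intensional identity types.
\end{prop}
\begin{proof}
Terms are equal when they are equal as morphisms of $\Fam(\CC)$. Pairing, projections, abstraction and application are those of $\Fam(\CC)$, and the table says exactly that they preserve the condition on valid points.

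For coproducts, the object $|C|$ of a motive does not depend on any term. Two branches are morphisms $|\Gamma| \times |A| \to |C|$ and $|\Gamma| \times |B| \to |C|$. By distributivity, they determine a unique morphism $|\Gamma| \times (|A| + |B|) \to |C|$. It satisfies the condition on valid points, because every point of $|A| + |B|$ comes from one summand. The case of $\Empty$ is the nullary version of this argument.

For identity types, let $C$ be a motive over $\Gamma.(y : A).\Id_A(x,y)$, and let $d : |\Gamma| \to |C|$ be a term of the instance of $C$ at $(x,\refl)$. We let $\mathsf{J}$ be the composite of $d$ with the projection to $|\Gamma|$. A valid point of the extended context has the form $(\gamma, x\gamma, \star)$, and $d\gamma$ realizes $C$ at that point. The computation rule is immediate.

All these operations commute strictly with substitution, because the objects of types are unchanged by substitution and the operations of $\Fam(\CC)$ are natural.
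\end{proof}

An interpretation of a signature in $\Real(\CC)$ thus assigns an object and a realizability relation to each family, and a realizer of its type to each constant. We write $|t|$ for the morphism that interprets a term $t$. Every closed type that is inhabited over the signature has a realizer.

\subsection{Transfer of bounded types}\label{ssec:transfer}

Let $\CC'$ and $\CC$ be cartesian closed categories, each with a distinguished object $o$, and let $e : \CC' \to \CC$ be a strict functor with $e(o) = o$. Every pure type denotes an object in both categories. Let $\Theta_0$ be a signature without term constants, interpreted in $\Real(\CC')$ and in $\Real(\CC)$. We write $\Vdash'$ and $\Vdash$ for the two realizability relations.

\begin{prop}\label{prop:transfer}
Assume the following.
\begin{enumerate}
\item[(A1)] The functor $e$ is surjective on the points of every pure type.
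\item[(A2)] The functor $e$ is injective on the points of every pure type of order at most $k$.
\item[(A3)] The object of each family $F$ of $\Theta_0$ is either $o$ in both models or $\Unit$ in both models, and $a \Vdash'_\delta F$ holds if and only if $ea \Vdash_{e\delta} F$.
\end{enumerate}
Then for every $k$-bounded type $\Gamma \vdash A$ over $\Theta_0$, and all points $\gamma$ of $|\Gamma|$ and $a$ of $|A|$ in $\Fam(\CC')$,
\[ a \Vdash'_\gamma A \iff ea \Vdash_{e\gamma} A. \]
In particular, a closed $k$-bounded type over $\Theta_0$ that has a realizer in $\Real(\CC)$ has one in $\Real(\CC')$.
\end{prop}
\begin{proof}
The objects and morphisms that interpret the syntax over $\Theta_0$ are built from $o$ using only products, exponentials and coproducts. By induction on derivations, $e$ sends their values in the first model to their values in the second. By induction on a type $A$ over $\Theta_0$, the object $|A|$ is a list of pure types of order at most $\ord A$. Hence $e$ is surjective on the points of $|A|$, and it is injective on them when $\ord A \le k$.

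We prove the equivalence by induction on $A$.
\begin{description}
\item[Atomic types] If $A$ is $F$ applied to a tuple $s$ of terms, we apply (A3) at the point $\delta = |s|\gamma$.
\item[Cases $\Unit$, $\Empty$, $\Sigma$ and $+$] These follow from the induction hypotheses, since $e$ preserves pairs and injections.
\item[Case $\Pi(A,B)$] By the induction hypotheses, $w \Vdash'_\gamma \Pi(A,B)$ holds if and only if, for all points $a$ of $|A|$ in $\Fam(\CC')$,
\[ ea \Vdash_{e\gamma} A \implies ew \cdot ea \Vdash_{(e\gamma,ea)} B. \]
As $ea$ ranges over all points of $|A|$ in $\Fam(\CC)$, this says that $ew \Vdash_{e\gamma} \Pi(A,B)$.
\item[Case $\Id_A(x,y)$] We have $\ord A \le k$. Hence the points $|x|\gamma$ and $|y|\gamma$ are equal if and only if their images under $e$ are equal.
\end{description}
For the last claim, we lift a realizer along $e$ and apply the equivalence.
\end{proof}

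\section{Labelled terms}\label{sec:labels}

We now construct a functor that satisfies (A1) and (A2), but that identifies some points of order $k+1$. We fix $k \ge 0$ for this section and the next. Let $\sigma_0 = o$ and $\sigma_{j+1} = \sigma_j \to o$, and put $\sigma = \sigma_k$. The type $\sigma$ has order $k$.

\subsection{Erasure of labels}

\begin{defi}
The simple signature $\CS$ has base types $o$ and $\iota$, and constants
\[ f : (\iota \to \sigma) \to \sigma, \quad r : \iota \to \iota \to o, \quad x_0 : \iota, \quad \zero : o, \quad \suc : o \to o. \]
The \textbf{labelled signature} $\CS'$ has base types $o$ and $\iota_n$ for $n \in \mathbb{N}$. It has constants $x_0 : \iota_0$, $\zero : o$ and $\suc : o \to o$, and, for all $m,n \in \mathbb{N}$ with $m \ne n$, constants
\[ f_n : (\iota_n \to \sigma) \to \sigma, \qquad r_{m,n} : \iota_m \to \iota_n \to o, \qquad d_n : \iota_n \to o. \]
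The \textbf{erasure} is the strict functor $e : \CC(\CS') \to \CC(\CS)$ given by
\[ \iota_n \mapsto \iota, \qquad f_n \mapsto f, \qquad r_{m,n} \mapsto r, \qquad d_n \mapsto \lambda x.\, r\,x\,x, \]
and by the identity on $o$, $x_0$, $\zero$ and $\suc$.
\end{defi}

The essential point is that there is no constant $r_{n,n}$. The constants $x_0$, $\zero$ and $\suc$ are included for the sake of Section~\ref{sec:applications}.

\begin{lem}\label{lem:lift}
Every closed $\CS$-term of pure type is the erasure of a closed $\CS'$-term of the same type.
\end{lem}
\begin{proof}
We prove a more general statement. Let $t$ be a long normal $\CS$-term of pure type, in a context that consists of variables of pure types and of distinct variables $x_1, \dots, x_n : \iota$. We construct an $\CS'$-term $t'$ with $e(t') = t$, in the same context except that $x_i$ has type $\iota_i$.

We use induction on $t$. Abstractions bind variables of pure types, so the cases of abstractions, pairs and $\star$ follow from the induction hypothesis. Otherwise $t$ has type $o$, and we consider its head.
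\begin{description}
\item[A variable of pure type, $\zero$ or $\suc$] All arguments have pure types. We lift them and keep the head.
\item[The constant $f$] We have $t = f\,(\lambda x_{n+1}.\, t_0)\,\vec{t}$, where $t_0$ and the remaining arguments $\vec{t}$ have pure types. We put $t' = f_{n+1}\,(\lambda x_{n+1}.\, t_0')\,\vec{t}\,'$.
\item[The constant $r$] The arguments are long normal forms of type $\iota$. The only heads that can produce this type are $x_0, \dots, x_n$, so $t = r\,x_i\,x_j$. We put $t' = r_{i,j}\,x_i\,x_j$ if $i \ne j$, and $t' = d_i\,x_i$ if $i = j$. \qedhere
\end{description}
\end{proof}

Let $Y \triangleq (o \to \sigma) \to \sigma$ and $Z \triangleq \sigma \to \sigma$. We define closed $\CS$-terms $u : Y$ and $v : Z$ by
\[ u \triangleq \lambda \psi.\, f(\lambda x.\, f(\lambda x'.\, \psi\,(r\,x\,x'))), \qquad v \triangleq \lambda c.\, f(\lambda \_.\, c). \]
For $y : Y$ and $z : Z$, we define two terms of type $\sigma \to \sigma$ by
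\[ E_1(y) \triangleq \lambda c.\, y\,(\lambda \_.\, c), \qquad E_2(z) \triangleq \lambda c.\, z\,(z\,c). \]
Both $E_1(u)$ and $E_2(v)$ reduce by $\beta$-steps to $\lambda c.\, f(\lambda \_.\, f(\lambda \_.\, c))$. For $m,n \in \mathbb{N}$, we write
\[ w_{m,n} \triangleq \lambda c.\, f_m(\lambda \_.\, f_n(\lambda \_.\, c)). \]

\begin{lem}\label{lem:fibres}
Let $y : Y$ and $z : Z$ be closed $\CS'$-terms with $e(y) = u$ and $e(z) = v$. Then $E_1(y) = w_{m,n}$ for some $m \ne n$, and $E_2(z) = w_{j,j}$ for some $j$.
\end{lem}
\begin{proof}
Constants are fully applied in a long normal form. Hence the long normal form of an erasure is obtained from that of the original term by deleting the labels and by replacing every $d_n\,t$ with $r\,t\,t$.

The long normal form of $u$ has two occurrences of $f$ and one occurrence of $r$, and no other constants. The arguments of $r$ are two different variables, so this occurrence does not come from any $d_n$. It therefore comes from some $r_{m,n}$ with $m \ne n$. The type of $r_{m,n}$ determines the labels of the binders of $x$ and $x'$, and so
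\[ y = \lambda \psi.\, f_m(\lambda x.\, f_n(\lambda x'.\, \psi\,(r_{m,n}\,x\,x'))). \]
In the same way, $z = \lambda c.\, f_j(\lambda \_.\, c)$ for some $j$. The two claims follow by $\beta$-reduction.
\end{proof}

\subsection{Hiding the labels in low orders}

The erasure is not injective on closed terms of any order. We will identify the terms of order at most $k$ that have the same erasure, while keeping $w_{m,n}$ and $w_{j,j}$ apart. For this we use a set-theoretic interpretation in which the labels only matter at arguments that terms of low order cannot reach.

Let $D$ be a set of cardinality $\beth_1 = 2^{\aleph_0}$, with an element $d$. We interpret $o$ as $D$, every $\iota_n$ as a singleton $\{\ast\}$, and products and function types as in the category of sets. By induction on types, a pure type of order at most $j$ has at most $\beth_{j+1}$ elements, and $\sigma_j$ has exactly $\beth_{j+1}$ elements. We write $X$ for the set that interprets $\sigma$.

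We interpret $x_0$ as $\ast$, $\zero$ as $d$, $\suc$ as the identity, and all $r_{m,n}$ and $d_n$ as constant functions with value $d$. Given functions $F_n : X \to X$, we interpret $f_n$ as $\varphi \mapsto F_n(\varphi(\ast))$.

We write $\sem{-}_0$ for the interpretation in which every $F_n$ is the identity. It factors through $e$, because it gives the same meaning to all labellings of a constant, and the same meaning to $d_n\,x$ and to $r\,x\,x$.

\begin{defi}
A long normal $\CS'$-term is \textbf{small} if each of its free variables has either a type $\iota_n$ or a pure type of order less than $k$. We let $U \subseteq X$ be the set of all values under $\sem{-}_0$ of small terms of type $\sigma$, for all valuations of their free variables.
\end{defi}

There are countably many terms up to renaming, and a small term has at most $\beth_k$ valuations. Hence $U$ has at most $\beth_k$ elements, whereas $X$ has $\beth_{k+1}$ elements. We can thus identify the set $\mathbb{N}^*$ of finite words over $\mathbb{N}$ with a subset of $X \setminus U$. We let $F_n$ prepend the letter $n$ to the words in $\mathbb{N}^*$ and fix all other elements of $X$. We write $\sem{-}$ for the resulting interpretation. If $\varepsilon$ is the empty word, then
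\begin{equation}\label{eq:word}
 \sem{w_{m,n}}(\varepsilon) = mn.
\end{equation}

\begin{lem}\label{lem:low}
If $t$ is a small term whose type is pure and of order at most $k$, then $\sem{t}$ and $\sem{t}_0$ agree under every valuation.
\end{lem}
\begin{proof}
We use induction on $t$. An abstraction of order at most $k$ binds a variable of order less than $k$, so its body is again small and of order at most $k$. Pairs and $\star$ are immediate. Otherwise $t$ has type $o$.

If the head of $t$ is a variable, $\zero$ or $\suc$, then the head has the same value in both interpretations, and the induction hypothesis applies to its arguments. If the head is $r_{m,n}$ or $d_n$, then both values are $d$.

Finally, let $t = f_n\,(\lambda x.\, t_0)\,\vec{t}$. The induction hypothesis applies to $\vec{t}$, and also to $t_0$, which is a small term of type $\sigma$. The value of $t_0$ is therefore the same in both interpretations, and it belongs to $U$. Since $F_n$ is the identity on $U$, the two values of $t$ agree.
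\end{proof}

\begin{constr}\label{constr:quotient}
We put $\CC \triangleq \CC(\CS)$. We let $\CC'$ be the quotient of $\CC(\CS')$ that identifies two parallel morphisms $t$ and $t'$ when $e(t) = e(t')$ and $\sem{t} = \sem{t'}$.

Both $e$ and $\sem{-}$ are strict functors, so this relation is compatible with composition, pairing and currying. Hence $\CC'$ is cartesian closed, and both functors descend to it.
\end{constr}

\begin{prop}\label{prop:assumptions}
The functor $e : \CC' \to \CC$ satisfies (A1) and (A2).
\end{prop}
\begin{proof}
Condition (A1) is Lemma~\ref{lem:lift}. For (A2), let $t$ and $t'$ be closed $\CS'$-terms of a pure type of order at most $k$, with $e(t) = e(t')$. Their long normal forms are small. By Lemma~\ref{lem:low}, and since $\sem{-}_0$ factors through $e$, we have $\sem{t} = \sem{t}_0 = \sem{t'}_0 = \sem{t'}$. Thus $t$ and $t'$ are identified in $\CC'$.
\end{proof}

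\section{Refuting interpolation}\label{sec:main}

\subsection{The signatures}

The types $\sigma$, $Y$ and $Z$ and the terms $u$, $v$, $E_1(y)$ and $E_2(z)$ can all be read in LF.

\begin{defi}\label{def:problem}
The signature $\Theta_0$ is
\[ o : \type, \qquad P : Y \to Z \to \type. \]
The signature $\Theta_1$ extends $\Theta_0$ by
\[ \iota : \type, \qquad f : (\iota \to \sigma) \to \sigma, \qquad r : \iota \to \iota \to o, \qquad p : P\,u\,v. \]
The signature $\Theta_2$ extends $\Theta_0$ by
\begin{align*}
 & R : (\sigma \to \sigma) \to \type, \qquad B : \type, \\
 & h : \Pi (y : Y)(z : Z).\ P\,y\,z \to (R\,E_1(y) \to R\,E_2(z)) \to B.
\end{align*}
\end{defi}

Since $E_1(u)$ and $E_2(v)$ are $\beta$-convertible, the LF term $h\,u\,v\,p\,(\lambda \rho.\,\rho)$ has type $B$. Thus $(\Theta_1, \Theta_2, B)$ is an LF problem.

\subsection{Two interpretations}

In the following constructions, a family with object $\Unit$ is described by saying at which arguments it is realized.

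\begin{constr}\label{constr:left}
We interpret $\Theta_1$ in $\Real(\CC)$.

The types $o$ and $\iota$ are interpreted by the objects of the same names, with all points as realizers. It follows that every point of a type built from $o$, $\iota$ and $\to$ is a realizer. We can thus interpret $f$ and $r$ by the constants of the same names.

The family $P$ has object $\Unit$, and it is realized at $(y,z)$ if and only if $y = u$ and $z = v$. The constant $p$ is interpreted by $\star$.
\end{constr}

\begin{constr}\label{constr:right}
We interpret $\Theta_2$ in $\Real(\CC')$.

The type $o$ is interpreted by the object $o$, with all points as realizers. The families $P$, $R$ and $B$ have object $\Unit$, and:
\begin{itemize}
\item $P$ is realized at $(y,z)$ if and only if $e(y) = u$ and $e(z) = v$;
\item $R$ is realized at $w$ if and only if $\sem{w}(\varepsilon)$ is a word of two different letters;
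\item $B$ is not realized.
\end{itemize}
The constant $h$ is interpreted by the constant function with value $\star$. We have to check that this point realizes the type of $h$. Suppose that $P$ is realized at $(y,z)$. By Lemma~\ref{lem:fibres} and \eqref{eq:word}, the family $R$ is realized at $E_1(y)$ and is not realized at $E_2(z)$. Hence the premise $R\,E_1(y) \to R\,E_2(z)$ has no realizer, and the required condition holds vacuously.
\end{constr}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
For every $k \ge 0$, the LF problem of Definition~\ref{def:problem} has a $(k+1)$-bounded interpolant, but no $k$-bounded interpolant.
\end{thm}
\begin{proof}
The type
\[ I_0 \triangleq \Sigma (y : Y)(z : Z).\ P\,y\,z \times \Id_{\sigma \to \sigma}(E_1(y), E_2(z)) \]
is $(k+1)$-bounded. Over $\Theta_1$, it is inhabited by $(u, v, p, \refl)$. Over $\Theta_2$, we obtain a term of type $I_0 \to B$ by applying $h$ to the first three components and to the transport in $R$ along the fourth.

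Now suppose that $I$ is a $k$-bounded interpolant. Since $I$ is inhabited over $\Theta_1$, it has a realizer in the interpretation of Construction~\ref{constr:left}. The restrictions to $\Theta_0$ of Constructions~\ref{constr:left} and~\ref{constr:right} satisfy (A3) by definition, and (A1) and (A2) hold by Proposition~\ref{prop:assumptions}. By Proposition~\ref{prop:transfer}, the type $I$ has a realizer $a$ in the interpretation of Construction~\ref{constr:right}.

Since $I \to B$ is inhabited over $\Theta_2$, it has a realizer $b$ in that interpretation. Then $b \cdot a$ realizes $B$, which has no realizer. This is a contradiction.
\end{proof}

\begin{cor}
Craig interpolation fails for LF, and for the extension of LF by any selection of $\Unit$, $\Sigma$, $\Empty$ and $+$. It still fails if identity types are added at all types of order at most $k$, for any fixed $k$.
\end{cor}
\begin{proof}
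Each of these theories contains the LF problem of Definition~\ref{def:problem}, and an interpolant in the theory would be a $k$-bounded interpolant.
\end{proof}

\begin{rem}
It matters that the identity types are intensional. If function extensionality is assumed, the identity type in $I_0$ can be replaced by pointwise equality at the type $o$, and the result is a $0$-bounded interpolant.
\end{rem}

\section{Applications}\label{sec:applications}

\subsection{Higher-order unification}

In first-order unification, a solution that uses additional function symbols is an instance of a solution in the symbols of the problem, namely the most general unifier. Higher-order problems need not have most general unifiers, but one might still expect each solution to be an instance of \emph{some} solution in the language of the problem. This is false when the additional symbols involve a new base type. We take $k = 0$.

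\begin{prop}
Let $\tau$ be a pure type, and let $y : \tau \to Y$ and $z : \tau \to Z$ be closed terms without constants. Suppose that $E_1(y\,i) = E_2(z\,i)$ for a variable $i : \tau$. Then there is no closed $\CS$-term $t : \tau$ such that $y\,t = u$ and $z\,t = v$.
\end{prop}
\begin{proof}
Suppose that $t$ exists. By Lemma~\ref{lem:lift}, it is the erasure of a closed $\CS'$-term $t'$. Then $e(y\,t') = u$ and $e(z\,t') = v$. Substituting $t'$ for $i$ and applying Lemma~\ref{lem:fibres}, we get $w_{m,n} = w_{j,j}$ with $m \ne n$. But these terms have different long normal forms.
\end{proof}

\subsection{Predicate logic over \texorpdfstring{$\lambda$}{lambda}-terms}

Consider many-sorted predicate logic, either classical or intuitionistic, whose sorts are the simple types and whose terms are the simply typed $\lambda$-terms up to $\beta\eta$-equality. There is no quantification over predicates and no extensionality axiom. A vocabulary consists of base types, constants and predicate symbols.

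\begin{thm}
The implication
\[ P(u,v) \;\to\; \exists y\,\exists z.\ P(y,z) \wedge \big(R(E_1(y)) \to R(E_2(z))\big) \]
is intuitionistically provable. It has no interpolant over the vocabulary $\{o, P\}$, even classically, that uses equality only at sorts of order at most $k$. In particular, predicate logic over $\lambda$-terms without equality lacks interpolation.
\end{thm}
\begin{proof}
The implication is proved by choosing $y = u$ and $z = v$.

We define two classical structures, in which a sort denotes a set of points and a term acts on points by composition. The first uses $\CC$, with $P$, $\iota$, $f$ and $r$ as in Construction~\ref{constr:left}, and with $R$ empty. The second uses $\CC'$, with $P$ and $R$ as in Construction~\ref{constr:right}, and with $\iota = o$, $f = \lambda \varphi.\, \varphi\,\zero$ and $r = \lambda x\,x'.\, x$. In both structures, all sorts are nonempty thanks to $\zero$ and $x_0$, and the value of a term respects $\beta\eta$-equality and substitution. Hence the classical predicate calculus is sound for them.

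The premise is true in the first structure. The conclusion is false in the second, as we checked in Construction~\ref{constr:right}. The map $e$ preserves and reflects $P$, commutes with the terms over $\{o\}$, is surjective at all pure sorts, and is injective at those of order at most $k$. By induction on formulas, the two structures satisfy the same sentences over $\{o,P\}$ whose equalities have order at most $k$. No such sentence can be an interpolant.
\end{proof}

\subsection{Existence of interpolants}

For a logic without interpolation, one can ask for an algorithm that recognizes the valid implications that have an interpolant; see \cite{KWZ} for a survey. There is no such algorithm for LF, even when a proof of the implication is part of the input.

\begin{thm}
Fix $k \ge 0$. Given an LF problem together with an LF term of type $B$, it is $\Sigma^0_1$-complete to decide whether the problem has a $k$-bounded interpolant. The same holds for the existence of an interpolant within LF.
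\end{thm}
\begin{proof}
Both properties are semi-decidable, by enumerating derivations. For hardness, we reduce from the halting problem for two-counter machines started with empty counters \cite{Minsky}.

Given such a machine, we extend $\Theta_2$ by constants $\zero : o$ and $\suc : o \to o$, and by a family $Q_q : o \to o \to \type$ for every state $q$. We also add constants of the following types, where $x$ and $y$ are universally quantified:
\[
\begin{array}{ll}
 Q_q\,\zero\,\zero & \text{if $q$ is the initial state,} \\
 Q_q\,x\,y \to Q_{q'}\,(\suc\,x)\,y & \text{for an increment from $q$ to $q'$,} \\
 Q_q\,(\suc\,x)\,y \to Q_{q'}\,x\,y & \text{for a decrement from $q$ to $q'$,} \\
 Q_q\,\zero\,y \to Q_{q'}\,\zero\,y & \text{for a successful zero test from $q$ to $q'$,} \\
 Q_q\,x\,y \to B & \text{if $q$ is a halting state,}
\end{array}
\]
and symmetrically for the second counter. The term $h\,u\,v\,p\,(\lambda \rho.\,\rho)$ still has type $B$.

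If the machine halts, then $B$ is inhabited in LF over the extension of $\Theta_2$, and $o \to o$ is an interpolant.

If it does not halt, we extend Construction~\ref{constr:right}. We interpret $\zero$ and $\suc$ by the constants of the same names. The family $Q_q$ has object $\Unit$, and it is realized at $(x,y)$ if and only if $e(x) = \suc^m\,\zero$ and $e(y) = \suc^n\,\zero$ for some reachable configuration $(q,m,n)$. By uniqueness of long normal forms, the numerals are distinct, and $\suc\,t$ is a numeral only if $t$ is the preceding numeral. Hence the constant functions with value $\star$ realize the new axioms. The proof of Theorem~\ref{thm:main} now applies unchanged, and there is no $k$-bounded interpolant.
\end{proof}

\section{Future work}

\subsection{Signatures of low order}
For $k = 0$, the family $P$ and the constant $h$ take an argument of order $2$. This is what allows a substitution to remove the occurrence of $r$ from beneath the two binders. We do not know whether interpolation holds, with $\Unit$ and $\Sigma$ but without identity types, for signatures whose symbols only take arguments of order at most $1$. Many encodings of object languages in LF are of this kind.

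\subsection{Recursive types}
Lemma~\ref{lem:lift} assigns one label to each occurrence of $f$ in a normal form. With natural numbers, a single occurrence of $f$ inside a recursive definition can give rise to several nested binders, and such a static labelling is no longer available. We do not know whether our problems have $k$-bounded interpolants in the presence of recursive types.

\begin{thebibliography}{99}

\bibitem{CDJ} E. Casanovas, P. Dellunde and R. Jansana. On elementary equivalence for equality-free logic. \emph{Notre Dame Journal of Formal Logic} 37 (1996).

\bibitem{tCC} B. ten Cate and J. Comer. Interpolation in first-order logic. arXiv:2510.03822, 2025.

\bibitem{Craig} W. Craig. Three uses of the Herbrand--Gentzen theorem in relating model theory and proof theory. \emph{Journal of Symbolic Logic} 22 (1957).

\bibitem{Cubric} D. \v{C}ubri\'c. Interpolation property for bicartesian closed categories. \emph{Archive for Mathematical Logic} 33 (1994).

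\bibitem{Dybjer} P. Dybjer. Internal type theory. In \emph{Types for Proofs and Programs (TYPES 1995)}, LNCS 1158, Springer, 1996.

\bibitem{HHP} R. Harper, F. Honsell and G. Plotkin. A framework for defining logics. \emph{Journal of the ACM} 40 (1993).

\bibitem{Hofmann} M. Hofmann. Syntax and semantics of dependent types. In \emph{Semantics and Logics of Computation}, Cambridge University Press, 1997.

\bibitem{Kreisel} G. Kreisel. Interpretation of analysis by means of constructive functionals of finite types. In \emph{Constructivity in Mathematics}, North-Holland, 1959.

\bibitem{KWZ} A. Kurucz, F. Wolter and M. Zakharyaschev. From interpolating formulas to separating languages and back again. arXiv:2508.12805, 2025.

\bibitem{LS} J. Lambek and P. J. Scott. \emph{Introduction to Higher Order Categorical Logic}. Cambridge University Press, 1986.

\bibitem{LBS} M. Lennon-Bertrand and A. Saurin. Bidirectional interpolation for the $\lambda$-calculus: revisiting and formalising Craig--\v{C}ubri\'c interpolation. In \emph{ITP 2026}. arXiv:2603.03083.

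\bibitem{Levy} J.-J. L\'evy. \emph{R\'eductions correctes et optimales dans le lambda-calcul}. Th\`ese d'\'Etat, Universit\'e Paris 7, 1978.

\bibitem{Makkai} M. Makkai. First order logic with dependent sorts, with applications to category theory. Manuscript, McGill University, 1995.

\bibitem{Minsky} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{MOU} G. Mints, G. Olkhovikov and A. Urquhart. Failure of interpolation in constant domain intuitionistic logic. \emph{Journal of Symbolic Logic} 78 (2013). arXiv:1202.3519.

\bibitem{OB} G. Olkhovikov and G. Badia. Craig interpolation theorem fails in bi-intuitionistic predicate logic. \emph{Review of Symbolic Logic} 17 (2024). arXiv:2205.00245.

\bibitem{OVS} D. Osorio-Valencia and A. Saurin. Proof-relevant interpolation for circular proofs in linear logic. arXiv:2611.24722, 2026.

\bibitem{Paulin} C. Paulin-Mohring. Extracting $F_\omega$'s programs from proofs in the Calculus of Constructions. In \emph{POPL 1989}.

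\bibitem{Pitts} A. M. Pitts. An application of open maps to categorical logic. \emph{Journal of Pure and Applied Algebra} 29 (1983).

\bibitem{Saurin} A. Saurin. Interpolation as cut-introduction: on the computational content of Craig--Lyndon interpolation. In \emph{FSCD 2025}.

\bibitem{Schutte} K. Sch\"utte. Der Interpolationssatz der intuitionistischen Pr\"adikatenlogik. \emph{Mathematische Annalen} 148 (1962).

\end{thebibliography}

\end{document}
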